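\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\qq}{/\!/}
\newcommand{\Hopf}{\mathsf{Hopf}_{\mathrm{coc}}(\Mm)}
\newcommand{\Hqd}{\mathsf{Hopf}_{\mathrm{qd}}(\Mm)}

\title{Semi-abelianness of cocommutative Hopf monoids and stability}
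\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a pre-Tannakian category that comes from an $\omega$-categorical structure with subexponentially many types. We prove that its cocommutative Hopf monoids form a semi-abelian category if and only if the structure is stable in the sense of Shelah. Regularity, Newman's correspondence, and each of the two faithful (co)flatness conditions of Sciandra and Zuo are equivalent to stability as well. The proof rests on two theorems that hold in every pre-Tannakian category, over any field and with no bound on growth. First, the cocommutative Hopf monoids whose identity component is a summand always form a semi-abelian category, and they are faithfully flat over their Hopf submonoids. Second, regularity of the category of all cocommutative Hopf monoids forces a lying over property for commutative algebras.
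\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cocommutative Hopf algebra is a group object among cocommutative coalgebras, and over a field its quotients behave like those of a group. It is faithfully flat over its Hopf subalgebras \cite{Takeuchi}, these correspond bijectively to its quotient left module coalgebras \cite{Newman}, and it is faithfully coflat over each such quotient \cite{Masuoka}. From Newman's correspondence, M.~Gran, F.~Sterck and J.~Vercruysse \cite{GSV} deduced that cocommutative Hopf algebras form a semi-abelian category in the sense of \cite{JMT}. Color Hopf algebras were treated in \cite{AS}, building on the super case \cite{Masuoka2}.

A.~Sciandra and Z.~Zuo \cite{SZ} ask how far this theorem extends to the category $\Hopf$ of cocommutative Hopf monoids in an abelian symmetric monoidal category $\Mm$. They obtain it under three assumptions: the existence of binary coproducts, a ``faithful flatness condition'' and a ``faithful coflatness condition''. The last two require the theorems of \cite{Takeuchi} and \cite{Masuoka} to hold in $\Mm$, and are known there for vector spaces and super vector spaces. This leaves open which categories satisfy the conditions, whether they are necessary, and whether semi-abelianness ever fails.

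We study these questions for $\Mm=\mathrm{Ind}(\Cc)$, where $\Cc$ is a pre-Tannakian category. Many such categories have no fibre functor through which classical results could be imported. A major source of them is the construction of N.~Harman and A.~Snowden \cite{HS}, which starts from an $\omega$-categorical structure $\Omega$ with a measure. An infinite set gives Deligne's categories $\Rep(S_t)$ \cite{Deligne}, and $(\mathbb{Q},<)$ gives the Delannoy category \cite{HSS}.

Our main result (Theorem \ref{thm:main}) answers all three questions for such categories, provided that the number of types over $n$ points of $\Omega$ is subexponential in $n$:
\[
\Hopf\text{ is semi-abelian}\iff\Hopf\text{ is regular}\iff\Omega\text{ is stable}.
\]
Each of the two conditions of \cite{SZ} is, on its own, equivalent to these, and so is Newman's correspondence. The only obstruction is an infinite linear order interpretable in $\Omega$. In particular, $\Hopf$ can fail to be regular even when $\Cc$ is semisimple over $\mathbb{C}$.

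Most of the work is done for an arbitrary $\Cc$. We call a Hopf monoid \emph{quasi-discrete} if its identity component is a summand of its underlying comonoid; over a field this is automatic. With no hypothesis on $\Cc$, we prove faithful flatness, faithful coflatness and Newman's correspondence for quasi-discrete Hopf monoids and their quasi-discrete quotients (Theorem \ref{thm:newman}), and we show that these Hopf monoids form a semi-abelian category (Theorem \ref{thm:qd}). Together with an obstruction to regularity (Theorem \ref{thm:obstruction}), this places semi-abelianness between two properties of the commutative algebras in $\Cc$:
\begin{equation}\label{eq:chain}
\text{Nakayama}\ \Longrightarrow\ \text{semi-abelian}\ \Longrightarrow\ \text{regular}\ \Longrightarrow\ \text{lying over}.
\end{equation}
The first implication also settles $\Rep(GL_t)$ and, for transcendental $t$, Knop's category $\Rep(GL_t(\mathbb{F}_q))$ (Remark \ref{rmk:interpolation}). We do not know whether \eqref{eq:chain} can be reversed for every $\Cc$.

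On the side of tensor categories, the closest earlier work is the following. K.~Coulembier \cite{Cou} proved Nakayama's lemma, and Coulembier and A.~Sherman \cite{CS1} constructed homogeneous spaces, in geometrically reductive and maximally nilpotent categories. That commutative algebra misbehaves in the Delannoy category was observed by P.~Etingof and Snowden \cite[Example 3.4]{ES}, who found a non-\'etale subalgebra of an \'etale algebra; see also \cite{CS2}. Proposition \ref{prop:order} produces such a subalgebra from any linear order and any measure. The strategy of proving flatness at the identity and then translating is classical for formal groups \cite{Gabriel}, and our graded arguments follow the pattern of \cite{MM}. From model theory we use results of S.~Shelah, W.~Hodges and P.~Simon, stated in Section \ref{sec:stability}.

\medskip

Section \ref{sec:prelim} collects facts on coflatness and formal neighbourhoods, and Section \ref{sec:qd} introduces quasi-discrete comonoids. Newman's Theorem is proved in Section \ref{sec:newman} and semi-abelianness in Section \ref{sec:semiabelian}. In Section \ref{sec:obstruction} we use Hopf monoids freely generated by involutions to obstruct regularity. Section \ref{sec:stability} contains the equivalence with stability.

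\bigskip

\noindent\textit{Notations and conventions}. We fix a field $\Bbbk$ and a \emph{pre-Tannakian} category $\Cc$, that is, an essentially small $\Bbbk$-linear abelian rigid symmetric monoidal category with objects of finite length and $\mathrm{End}(\one)=\Bbbk$. Its unit is simple. The category $\Mm:=\mathrm{Ind}(\Cc)$ is Grothendieck, and its tensor product is exact and preserves colimits in each variable. Objects of $\Cc$ are called \emph{finite}. A morphism is \emph{injective} or \emph{surjective} if it is a monomorphism or an epimorphism in $\Mm$, and ``sub'' always refers to injective morphisms. All comonoids and Hopf monoids are cocommutative, so we do not distinguish left from right comodules.

\section{Preliminaries}\label{sec:prelim}

A category is \emph{regular} if it has finite limits and pullback-stable (regular epimorphism, monomorphism) factorizations. It is \emph{semi-abelian} if, in addition, every equivalence relation is a kernel pair, and it is pointed, protomodular and has binary coproducts.

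In the category of comonoids in $\Mm$, the product is $\ot$, pullbacks are cotensor products $C\square_DC'$, and colimits are computed in $\Mm$. Hopf monoids are its group objects. We use generalized elements in this category, writing for instance $(g,h)\mapsto g^{-1}h$. By rigidity, every comonoid is the directed union of its finite subcomonoids, and every comodule is the directed union of its finite subcomodules. Finite comonoids are dual to commutative algebras in $\Cc$.

Let $A$ be a Hopf monoid. A \emph{quotient} of $A$ is a surjective morphism $\pi:A\to Q$ of left $A$-module comonoids. It has a base point $o:=\pi u_A$, and $A^{\mathrm{co}Q}:=\pi^{-1}(o)$ is a Hopf submonoid. Conversely, a Hopf submonoid $K$ gives the quotient $A\qq K:=A\ot_K\one$, the coequalizer of the multiplication and the projection $A\ot K\rightrightarrows A$ \cite[Propositions 5.1 and 5.2]{SZ}. We need the following results of \cite{SZ}, none of which uses a (co)flatness condition.
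\begin{itemize}
\item[(H1)] $\Hopf$ is pointed, finitely complete and protomodular \cite[Section 3]{SZ}.
\item[(H2)] The assignment $(g,h)\mapsto(\pi(g),gh)$ induces an isomorphism $A\ot_KA\cong(A\qq K)\ot A$ \cite[proof of Theorem 5.4]{SZ}.
\item[(H3)] If $K$ is stable under conjugation, then $A\to A\qq K$ is a morphism of Hopf monoids \cite[Proposition 6.6]{SZ}.
\item[(H4)] A regular epimorphism of $\Hopf$ with domain $A$ and kernel $K$ is isomorphic to $A\to A\qq K$ \cite[Corollary 3.14 and Lemma 6.9]{SZ}.
\end{itemize}

\subsection{Coflat morphisms}
A morphism of comonoids $f:C\to D$ gives a left exact functor $f^!:=C\square_D(-)$ from $D$-comodules to $C$-comodules, which preserves filtered colimits. We call $f$ \emph{coflat} if $f^!$ is exact, and \emph{faithfully coflat} if moreover $f^!N=0$ implies $N=0$. The \emph{faithful coflatness condition} of \cite{SZ} says that all quotients of Hopf monoids are faithfully coflat. The \emph{faithful flatness condition} says that all Hopf monoids are faithfully flat over their Hopf submonoids; the side is irrelevant because of the antipode.

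\begin{lemma}\label{lem:coflat}
The following statements hold:
\begin{itemize}
\item[1)] (Faithfully) coflat morphisms are stable under composition and pullback. Projections $C\ot D\to D$ and inclusions $C\to C\oplus D$ are coflat.
\item[2)] If the pullback of $f$ along a faithfully coflat morphism is faithfully coflat, then so is $f$.
\item[3)] A faithfully coflat morphism is the coequalizer in $\Mm$ of its kernel pair. In particular, it is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
1) follows from $(C\square_DD')\square_{D'}N\cong C\square_DN$ and $(C\ot D)\square_DN\cong C\ot N$. For 2), write the pullback square as $fg'=gf'$. Then $g'^!f^!\cong f'^!g^!$, and $g^!$, $g'^!$, $f'^!$ are exact and faithful. For 3), the fork $C\square_DC\rightrightarrows C\to D$ becomes a split coequalizer in $\Mm$ after applying $f^!$.
\end{proof}

\subsection{Formal neighbourhoods}
For a subcomonoid $Z\subseteq C$, let $Z_n$ be the kernel of $C\to C^{\ot n+1}\to(C/Z)^{\ot n+1}$. The \emph{formal neighbourhood} of $Z$ is $\wh Z:=\bigcup_nZ_n$. If $C=R^*$ is finite and $Z=(R/J)^*$, then $Z_n=(R/J^{n+1})^*$. The formation of $Z_n$ commutes with intersection with a subcomonoid, so statements about it can be checked on finite comonoids, in terms of ideals. In this way one sees that $\wh Z$ is a subcomonoid and that
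\begin{equation}\label{eq:hat}
f^{-1}(\wh Z)=\wh{f^{-1}(Z)},\qquad \wh{Z\ot Z'}=\wh Z\ot\wh{Z'},
\end{equation}
where $f^{-1}$ denotes pullback along a morphism of comonoids. A nilpotent ideal annihilates a nonzero subobject of every nonzero module, so
\begin{equation}\label{eq:nil}
Z\square_{\wh Z}N\neq0\quad\text{for every nonzero $\wh Z$-comodule }N.
\end{equation}

A \emph{summand} of $C$ is a subcomonoid $U$ such that $C=U\oplus U'$ for a subcomonoid $U'$, which is then unique. Summands correspond bijectively to morphisms of comonoids $\chi_U:C\to\one\oplus\one$, and $\chi_{f^{-1}(U)}=\chi_Uf$. A summand satisfies $\wh U=U$.

A comonoid $C$ with a chosen point $\one\to C$ is \emph{connected} if $C=\wh\one$. It then carries the \emph{canonical filtration} $C_n:=\one_n$. This is a filtration of comonoids, it is preserved by pointed morphisms, and on a tensor product it is the tensor product filtration. All our filtrations are increasing, exhaustive and indexed by $\mathbb{N}$. Since $\ot$ is exact, the functor $\gr$ is monoidal.

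\section{Quasi-discrete comonoids}\label{sec:qd}

A cocommutative coalgebra over a field is the direct sum of its irreducible components. The next definition singles out the part of this fact that we need.

\begin{definition}
A subcomonoid $Z\subseteq C$ is \emph{isolated} if $\wh Z$ is a summand of $C$. A comonoid $C$ is \emph{quasi-discrete} if its diagonal $\Delta_C\subseteq C\ot C$ is isolated. We denote by $\Hqd$ the full subcategory of $\Hopf$ whose objects are quasi-discrete as comonoids.
\end{definition}

By \eqref{eq:hat}, preimages of isolated subcomonoids are isolated. Moreover, $Z$ is isolated as soon as $Z\cap C'$ is isolated in every finite subcomonoid $C'$, because the morphisms $\chi_{\wh Z\cap C'}$ glue.

\begin{lemma}\label{lem:isolated}
Every subcomonoid of a quasi-discrete comonoid is isolated.
\end{lemma}

\begin{proof}
By the preceding remarks we may assume that $C=R^*$ is finite. Write $\wh Z=(R/J)^*$, so that $J^2=J$. Let $\mathfrak d$ be the kernel of the multiplication $m:R\ot R\to R$. By hypothesis there is an idempotent $e:\one\to R\ot R$ with $m(e)=1$ and $e\mathfrak d$ nilpotent. Let $\bar e$ be its image in $R\ot R/J$.

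Since $J\ot R\subseteq\mathfrak d+R\ot J$, the ideal $\bar e(J\ot R/J)$ is nilpotent. It equals its square, so it is zero. Thus $\bar e$ lies in the kernel of $R\ot R/J\to J^*\ot R\ot R/J$, which is $\Ann(J)\ot R/J$ by exactness of $\ot$. Applying the multiplication $R\ot R/J\to R/J$ gives $\Ann(J)+J=R$. These two ideals have product zero, so $R=\Ann(J)\oplus J$, and $\wh Z$ is a summand.
\end{proof}

\begin{proposition}\label{prop:closure}
Quasi-discrete comonoids are closed under subcomonoids, tensor products and direct sums. If $f:C\to D$ is a coequalizer of comonoids and $C$ is quasi-discrete, then so is $D$. A Hopf monoid $A$ is quasi-discrete if and only if its identity component $A^0:=\wh\one$ is a summand.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:hat}. The last follows from Lemma \ref{lem:isolated} and the fact that $\Delta_A$ is the preimage of $\one$ under $(g,h)\mapsto g^{-1}h$.

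Let $f$ be the coequalizer of $E\rightrightarrows C$. Then $f\ot f$ is the coequalizer of the induced pair $(E\ot C)\oplus(C\ot E)\rightrightarrows C\ot C$. By \eqref{eq:hat} and Lemma \ref{lem:isolated}, $U:=(f\ot f)^{-1}(\wh{\Delta_D})$ is a summand of $C\ot C$. It has the same preimage under both morphisms of the pair, so $\chi_U=\chi_V(f\ot f)$ for a summand $V$ of $D\ot D$. As $f\ot f$ is surjective, $V=(f\ot f)(U)$. Since $\Delta_C\subseteq U$, we get $\Delta_D\subseteq V\subseteq\wh{\Delta_D}$. Hence $\wh{\Delta_D}=V$.
\end{proof}

\begin{definition}\label{def:nakayama}
We say that $\Cc$ has the \emph{Nakayama property} if every commutative, associative, possibly non-unital algebra $I$ in $\Cc$ with $I^2=I$ has a unit.
\end{definition}

\begin{remark}\label{rmk:nakayama}
Under the Nakayama property, every ideal $J=J^2$ of a commutative algebra in $\Cc$ is generated by an idempotent. So all subcomonoids are isolated, and all comonoids are quasi-discrete.
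\end{remark}

\section{Newman's Theorem for $\Hqd$}\label{sec:newman}

In this section $A$ is a quasi-discrete Hopf monoid. By \eqref{eq:hat}, the summand $A^0$ is a Hopf submonoid. We first prove that quasi-discrete quotients are faithfully coflat, and then recover a Hopf submonoid from its quotient.

\subsection{Coflatness of quotients}
We begin with a criterion over connected comonoids.

\begin{lemma}\label{lem:connected}
Let $p:C\to D$ be a surjective pointed morphism of connected comonoids. Let $(P,\rho)$ be a $D$-comodule, with coinvariants $P_0:=\rho^{-1}(\one\ot P)$. Suppose that there is a $D$-colinear morphism $\nu:C\ot P_0\to P$, where $D$ coacts through $C$, whose restriction to $\one\ot P_0$ is the inclusion. Then $(-)\square_DP$ is exact.
\end{lemma}

\begin{proof}
Give $C$ its canonical filtration, and put $D_n:=p(C_n)$ and $P_n:=\rho^{-1}(D_n\ot P)$. Write $P^\circ$ for $P$ placed in filtration degree $0$. By construction, $\rho:P\to D\ot P^\circ$ is injective on associated graded objects. The same is then true of $\id\ot\rho:D\ot P\to D\ot D\ot P^\circ$, so the filtration of $D\ot P$ is induced from that of $D\ot D\ot P^\circ$. Since $(\id\ot\rho)\rho=(\Delta\ot\id)\rho$ preserves filtrations, so does $\rho:P\to D\ot P$.

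It follows that $\gr P$ is a $\gr D$-comodule, and that the injection $\gr P\to\gr D\ot P^\circ$ factors through a colinear injection
\[
\theta:\gr P\longrightarrow\gr D\ot P_0 .
\]
Being colinear, $\nu$ maps $C_n\ot P_0$ into $P_n$. On $C_n$, the comultiplication agrees with the inclusion $C_n\ot\one\to C\ot C$ modulo $C_{n-1}\ot C$. Therefore $\theta\circ\gr\nu=\gr p\ot\id$, which is surjective. So $\theta$ is an isomorphism, and $\gr P$ is cofree.

For a $D$-comodule $N$, let $H^i(N)$ be the cohomology of the cobar complex $N\ot D^{\ot\bullet}\ot P$. These functors have long exact sequences and preserve filtered colimits, and $H^0(N)=N\square_DP$. For $N=\one$ the complex is filtered, and its associated graded complex is the cobar complex of the cofree comodule $\gr P$. Hence $H^1(\one)=0$. By exactness of $\ot$, the functor $H^1$ vanishes on all trivial comodules. By \eqref{eq:nil}, every finite comodule is an iterated extension of trivial ones. So $H^1=0$.
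\end{proof}

\begin{lemma}\label{lem:A0K}
For every Hopf submonoid $K\subseteq A$, the multiplication restricts to a faithfully coflat morphism $A^0\ot K\to\wh K$.
\end{lemma}

\begin{proof}
The automorphism $(g,k)\mapsto(gk,k)$ of $A\ot K$ turns the multiplication $A\ot K\to A$ into a projection. So the multiplication is coflat, and so is its restriction to the summand $A^0\ot K$. This summand is the formal neighbourhood of $\one\ot K$, hence it is mapped into $\wh K$ by \eqref{eq:hat}. For a $\wh K$-comodule $N$, the object $(A^0\ot K)\square_{\wh K}N=(A^0\ot K)\square_AN$ is thus exact in $N$. It contains $K\square_{\wh K}N$, and we conclude by \eqref{eq:nil}.
\end{proof}

\begin{proposition}\label{prop:coflat}
Let $\pi:A\to Q$ be a quotient with $Q$ quasi-discrete. Then $\pi$ is faithfully coflat.
\end{proposition}

\begin{proof}
Put $K:=A^{\mathrm{co}Q}$ and $Q^0:=\wh o$. By Lemma \ref{lem:isolated}, $Q^0$ is a summand. So $\pi$ restricts to a surjection $\pi^0$ from $\pi^{-1}(Q^0)=\wh K$ onto $Q^0$. The multiplication $A^0\ot K\to\wh K$ is surjective by Lemmas \ref{lem:A0K} and \ref{lem:coflat}, and $\pi(gk)=\pi(g)$ for $k\in K$. Hence $A^0\to Q^0$ is surjective. Apply Lemma \ref{lem:connected} to this surjection, with $P=\wh K$, $P_0=K$ and $\nu$ the multiplication. It shows that $\pi^0$ is coflat. As $\wh K\square_{Q^0}N$ contains $o\square_{Q^0}N$, it is faithfully coflat by \eqref{eq:nil}.

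Next we show that the action $\alpha:A\ot Q^0\to Q$ is faithfully coflat. The automorphism $(g,y)\mapsto(g,gy)$ of $A\ot Q$ carries $A\ot o$ onto $(\pi\ot\id)^{-1}(\Delta_Q)$. By \eqref{eq:hat}, it carries $A\ot Q^0$ onto $(\pi\ot\id)^{-1}(\wh{\Delta_Q})$, and it turns $\alpha$ into the second projection. Thus $\alpha^!N$ is the component of the $Q\ot Q$-comodule $A\ot N$ over the summand $\wh{\Delta_Q}$. This is exact in $N$. It surjects onto the corresponding component of $Q\ot N$, which contains $\Delta_Q\square_{Q\ot Q}(Q\ot N)\cong N$. So $\alpha$ is faithfully coflat.

Finally, the pullback of $\pi$ along $\alpha$ consists of the triples $(g,y,h)\in A\ot Q^0\ot A$ with $gy=\pi(h)$. The assignment $(g,y,h)\mapsto(g,g^{-1}h)$ identifies it with $\id\ot\pi^0:A\ot\wh K\to A\ot Q^0$. This is a pullback of $\pi^0$, so 1) and 2) of Lemma \ref{lem:coflat} finish the proof.
\end{proof}

\subsection{Flatness over Hopf submonoids}
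The next lemma is the usual descent argument.

\begin{lemma}\label{lem:descent}
Let $\pi:A\to Q$ be a faithfully coflat quotient and $K:=A^{\mathrm{co}Q}$. Then $A$ is faithfully flat over $K$, and $A\qq K\to Q$ is an isomorphism.
\end{lemma}

\begin{proof}
The assignment $(g,k)\mapsto(g,gk)$ is a right $K$-linear isomorphism $A\ot K\cong A\square_QA$. As $\pi^!$ is exact, for every left $K$-module $M$ we obtain
\[
\pi^!(A\ot_KM)\cong(A\square_QA)\ot_KM\cong A\ot M .
\]
Both $\pi^!$ and $A\ot(-)$ are exact and faithful, hence so is $A\ot_K(-)$. For $M=\one$ we find that $\pi^!$ turns $A\qq K\to Q$ into an isomorphism.
\end{proof}

\begin{proposition}\label{prop:recover}
Let $K\subseteq A$ be a Hopf submonoid and $Q:=A\qq K$. Then $K=A^{\mathrm{co}Q}$, and $A$ is faithfully flat over $K$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:closure}, $Q$ is quasi-discrete. Put $K':=A^{\mathrm{co}Q}\supseteq K$. By Proposition \ref{prop:coflat} and Lemma \ref{lem:descent}, $A$ is faithfully flat over $K'$, and $A\ot_{K'}(-)$ turns $K'\qq K\to\one$ into an isomorphism. Hence $K'\qq K=\one$. Replacing $A$ by $K'$, we are reduced to the following claim:
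\begin{equation}\label{eq:claim}
A\qq K=\one\quad\Longrightarrow\quad K=A .
\end{equation}

\textit{The graded case}. Let $A$ be $\mathbb{N}$-graded with $\one$ in degree zero, and let $K$ be graded. The hypothesis says that $A^+=AK^+$, where $+$ denotes the kernel of the counit. So \eqref{eq:claim} follows by induction on the degree. Any such $A$ is connected, hence quasi-discrete, and $K'$ is graded whenever $A$ and $K$ are. Thus the whole proposition holds in the graded case.

\textit{The connected case}. Let $A=A^0$. The canonical filtrations give an inclusion of graded Hopf monoids $\gr K\subseteq\gr A$, and $\gr A$ is flat over $\gr K$ by the graded case. The bar complex $A\ot K^{\ot\bullet}$ is filtered by subcomplexes $F_n$. Its associated graded complex is $\gr A\ot(\gr K)^{\ot\bullet}$, whose first homology vanishes by flatness. So we have exact sequences
\[
0\to H_0(F_{n-1})\to H_0(F_n)\to(\gr A\qq\gr K)_n\to0 .
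\]
The union of the $H_0(F_n)$ is $A\qq K=\one=H_0(F_0)$. Hence $\gr A\qq\gr K=\one$. By the graded case $\gr K=\gr A$, and so $K=A$.

\textit{The general case}. By Lemma \ref{lem:isolated}, $\wh K$ is a summand of $A$. The subcomonoid $K$, and hence $\wh K$, has the same preimage under the multiplication and the projection $A\ot K\rightrightarrows A$. Therefore $\chi_{\wh K}$ factors through $A\qq K=\one$, which forces $\wh K=A$. By Lemmas \ref{lem:A0K} and \ref{lem:coflat}, the multiplication $A^0\ot K\to A$ is then the coequalizer of its kernel pair. Since $A^0\cap K=K^0$, this kernel pair is $A^0\ot K^0\ot K$, with projections sending $(g,h,k)$ to $(gh,k)$ and $(g,hk)$. Thus $A\cong A^0\ot_{K^0}K$ as right $K$-modules, and $A^0\qq K^0\cong A\qq K=\one$. By the connected case $A^0=K^0$, whence $A=A^0K=K$.
\end{proof}

\begin{theorem}\label{thm:newman}
Let $\Cc$ be any pre-Tannakian category and $A$ an object of $\Hqd$.
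\begin{itemize}
\item[1)] $A$ is faithfully flat over every Hopf submonoid.
\item[2)] A quotient $\pi:A\to Q$ is faithfully coflat if and only if $Q$ is quasi-discrete.
\item[3)] The assignments $K\mapsto A\qq K$ and $Q\mapsto A^{\mathrm{co}Q}$ are mutually inverse bijections between the Hopf submonoids and the quasi-discrete quotients of $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Each $A\qq K$ is quasi-discrete by Proposition \ref{prop:closure}. A quasi-discrete quotient is faithfully coflat by Proposition \ref{prop:coflat}. A faithfully coflat quotient $Q$ equals $A\qq A^{\mathrm{co}Q}$ by Lemma \ref{lem:descent}. What remains is Proposition \ref{prop:recover}.
\end{proof}

\section{On the semi-abelianness of $\Hqd$}\label{sec:semiabelian}

As in \cite{GSV} and \cite{SZ}, we pass from Newman's Theorem to exactness. For a comonoid $C$, we write $T(C):=\bigoplus_{n\geq0}C^{\ot n}$ for the free monoid on $C$ in the category of comonoids, and we think of $C^{\ot n}$ as the words of length $n$.

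\begin{theorem}\label{thm:qd}
For every pre-Tannakian category $\Cc$, the category $\Hqd$ is semi-abelian. Its regular epimorphisms are the surjective morphisms, and its monomorphisms are the injective ones.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:closure}, $\Hqd$ is closed under finite limits in $\Hopf$. So it is pointed, finitely complete and protomodular by (H1).

Let $f:A\to B$ be a morphism in $\Hqd$, with image factorization $f=i\pi$ in $\Mm$. The image is a Hopf submonoid of $B$, so it is quasi-discrete. By Theorem \ref{thm:newman}, $\pi$ is faithfully coflat. It is therefore the coequalizer of its kernel pair in $\Mm$, and hence in $\Hqd$. This gives the required factorization. If $f$ is a regular epimorphism then $i$ is invertible, and if $f$ is a monomorphism then $\pi$ is invertible. This proves the last assertion, and shows that the regular epimorphisms are exactly the faithfully coflat morphisms. These are stable under pullback, so $\Hqd$ is regular.

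An equivalence relation on $A$ is now a Hopf submonoid $E\subseteq A\ot A$, which on generalized elements is a congruence of groups. So $K:=\{g\mid(1,g)\in E\}$ is a Hopf submonoid stable under conjugation, and $E=\{(g,h)\mid g^{-1}h\in K\}$. By (H3) and Theorem \ref{thm:newman}, $A\to A\qq K$ is a morphism of $\Hqd$ with kernel $K$. Its kernel pair is $E$.

It remains to construct the coproduct of $A$ and $B$. Put $T:=T(A\oplus B)$ and $D:=(A\ot A)\oplus(B\ot B)\oplus\one\oplus\one$. The relations which make $A\to T$ and $B\to T$ multiplicative and unital form a pair of comonoid morphisms $D\rightrightarrows T$. The coequalizer of the induced pair $T\ot D\ot T\rightrightarrows T$ is the coproduct of $A$ and $B$ as bimonoids. Reversing words and inverting their letters respects the relations and induces an antipode on it. It is quasi-discrete by Proposition \ref{prop:closure}.
\end{proof}

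Combining Remark \ref{rmk:nakayama} with Theorems \ref{thm:newman} and \ref{thm:qd}, we get:

\begin{corollary}\label{cor:nakayama}
Suppose that $\Cc$ has the Nakayama property. Then $\Hopf$ is semi-abelian, and $\Mm$ satisfies the faithful flatness and the faithful coflatness conditions. For every Hopf monoid $A$, the assignment $K\mapsto A\qq K$ is a bijection between all Hopf submonoids and all quotients of $A$.
\end{corollary}

\begin{remark}\label{rmk:interpolation}
The Nakayama property holds whenever $\Cc$ has an exact faithful symmetric monoidal functor $F$ to an ultraproduct of categories of finite-dimensional vector spaces over fields. Indeed, let $I^2=I$ and $R:=\one\oplus I$. Then $I$ has a unit if and only if $\ker(R\to I^*\ot I)\to R/I$ is invertible, and $F$ reflects this condition. By {\L}o\'s's theorem it holds for $F(I)$, because it holds for finite-dimensional algebras.

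So Corollary \ref{cor:nakayama} applies to $\Rep(GL_t)$ and $\Rep(S_t)$ over $\mathbb{C}$, with abelian envelopes taken at the singular values of $t$, by \cite{Deligne,Harman}. It also applies to the semisimple category $\Rep(GL_t(\mathbb{F}_q))$ of \cite{Knop} for transcendental $t$: identify $\mathbb{C}$ with an ultrapower of $\overline{\mathbb{Q}}$ so that $t$ becomes $(q^n)_n$, and use the specialization functors to the groups $GL_n(\mathbb{F}_q)$.
\end{remark}

\section{An obstruction to the regularity of $\Hopf$}\label{sec:obstruction}

We now go in the opposite direction, still for an arbitrary $\Cc$.

\begin{definition}\label{def:lying}
We say that $\Cc$ satisfies \emph{lying over} if, for every commutative algebra $S$ in $\Cc$, each subobject $I\subseteq S$ with $I^2\subseteq I$ and $IS=S$ contains the unit.
\end{definition}

If this fails for $I\subseteq S$, then $R:=\one\oplus I$ is a subalgebra of $S$, and no ideal of $S$ lies over the maximal ideal $I$ of $R$. Dually, the surjection of comonoids $S^*\to R^*$ has zero fibre over a point. Our aim is to transfer this phenomenon to Hopf monoids.

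For a comonoid $C$, let $W(C)$ be the coequalizer of the morphisms
\[
T(C)\ot C\ot T(C)\rightrightarrows T(C),\qquad(v,c,w)\mapsto vccw,\quad(v,c,w)\mapsto vw .
\]
It is a Hopf monoid, whose antipode is the reversal of words. The functor $W$ is left adjoint to $A\mapsto\{g\in A\mid g^2=1\}$, so it preserves coequalizers. It also preserves surjections, and $W(\one)=\Bbbk[\mathbb{Z}/2]$. On $C^{\ot n}$ consider the alternating sum $\sum_i(-1)^{i-1}\mathrm{pr}_i$ of the projections to $C$. It takes the same value on $vccw$ and on $vw$, so it induces a morphism $\tau:W(C)\to C$ in $\Mm$. This is a retraction of $C\to W(C)$.

\begin{lemma}\label{lem:words}
Let $B$ be a comonoid, $W(C)\to B$ a morphism of comonoids and $N$ a $B$-comodule. If $C^{\ot n}\square_BN=0$ for all $n\geq0$, then $W(C)\square_BN=0$.
\end{lemma}

\begin{proof}
Let $s_i$ double the $i$-th letter of a word, and let $d_i$ delete it. Then $W(C)$ is obtained from $T(C)$ by identifying $s_iv$ with $d_iv$. Let $W_n$ be the comonoid obtained from $\bigoplus_{m\leq n}C^{\ot m}$ by those identifications in which $s_iv$ has length at most $n$. We have $W_0=\one$ and $W(C)=\varinjlim W_n$, and $W_n$ is the pushout of
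\[
C^{\ot n}\xleftarrow{\ s=(s_i)\ }\bigoplus_{i=1}^{n-1}C^{\ot n-1}\xrightarrow{\ d=(d_i)\ }W_{n-1}.
\]

We claim that $d$ vanishes on the kernel of $s$. The $s_i$ and $d_i$ are the degeneracies and faces of a simplicial object of $\Mm$. By the Dold--Kan decomposition \cite[Section 8.4]{Weibel}, its latching maps are injective. This means that the kernel of $s$ is generated by the simplicial identities $s_is_jw=s_{j+1}s_iw$, for $i\leq j$ and $w$ of length $n-2$. So we must check that $d_is_jw=d_{j+1}s_iw$ in $W_{n-1}$. For $i=j$ both sides are $w$. For $i<j$ they are $s_{j-1}d_iw$ and $s_id_jw$, and both are identified with $d_id_jw$.

Consequently, $W_n$ is a pushout along the inclusion of the subcomonoid $L_n:=\operatorname{im}(s)\subseteq C^{\ot n}$. We obtain an exact sequence of $B$-comodules
\[
0\to W_{n-1}\to W_n\to C^{\ot n}/L_n\to0 .
\]
The last term is a $C^{\ot n}$-comodule, so it embeds in a cofree one $V\ot C^{\ot n}$. Hence it is killed by $(-)\square_BN$. By left exactness and induction $W_n\square_BN=0$ for all $n$, and we pass to the colimit.
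\end{proof}

The next proof adapts Dedekind's argument for the linear independence of characters.

\begin{proposition}\label{prop:fibre}
Let $f:C\to D$ be a morphism of finite comonoids and $x:\one\to D$ a point with $f^{-1}(x)=0$. Then the fibre of $W(f):W(C)\to W(D)$ over $x$ is zero.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:words}, it suffices to show that the fibre $F\subseteq C^{\ot n}$ of $C^{\ot n}\to W(D)$ over $x$ is zero. Applying $\tau$ gives $\sum_i(-1)^{i-1}f\,\mathrm{pr}_i=x\varepsilon$ as morphisms $F\to D$.

Dualize $x\varepsilon$ and the $f\,\mathrm{pr}_i$, and extend them $F^*$-linearly. We obtain surjective algebra morphisms $\varphi_0,\varphi_1,\dots,\varphi_n:D^*\ot F^*\to F^*$ with
\[
\varphi_0=\sum_{i=1}^n(-1)^{i-1}\varphi_i .
\]
Let $J_i$ be the kernel of $\varphi_i$. Then $J_0=\mathfrak m\ot F^*$, where $\mathfrak m\subseteq D^*$ is the ideal of $x$. By hypothesis, $\mathfrak m$ generates the unit ideal of $C^*$. For $i\geq1$, the restriction of $\varphi_i$ to $D^*$ factors through $C^*$, so $\varphi_i(J_0)=F^*$. Thus $J_0$ is comaximal with each of $J_1,\dots,J_n$, hence with their product. But $\varphi_0$ vanishes both on $J_0$ and on $J_1\cdots J_n$. So $F^*=0$.
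\end{proof}

\begin{theorem}\label{thm:obstruction}
Suppose that lying over fails for $I\subseteq S$.
\begin{itemize}
\item[1)] The category $\Hopf$ is not regular.
\item[2)] $\Mm$ satisfies neither the faithful flatness nor the faithful coflatness condition.
\item[3)] If $S^*$ is quasi-discrete, then some Hopf monoid $A$ has a quotient which is not of the form $A\qq K$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $f:C\to D$ be the surjection dual to $\one\oplus I\subseteq S$, and let $x$ be the point with ideal $I$, so that $f^{-1}(x)=0$. We first replace $f$ by a coequalizer. The kernel of $f\ot f$ is $C\ot\ker f+\ker f\ot C$, so $D\ot D$ is the pushout of $C\ot D\leftarrow C\ot C\to D\ot C$. Therefore
\[
f':=(f\ot\id,\id\ot f):(C\ot D)\oplus(D\ot C)\longrightarrow D\ot D
\]
is a coequalizer of finite comonoids. Its fibre over $x':=x\ot x$ is zero. Hence $\pi:=W(f'):A\to B$ is a regular epimorphism in $\Hopf$, and $\pi^{-1}(x')=x'\square_BA=0$ by Proposition \ref{prop:fibre}. Let $K$ be the kernel of $\pi$.

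1). The pullback of $\pi$ along $W(x'):\Bbbk[\mathbb{Z}/2]\to B$ has domain $\pi^{-1}(1)\oplus\pi^{-1}(x')=K$. So it is the zero morphism $K\to\Bbbk[\mathbb{Z}/2]$ of $\Hopf$, which is not an epimorphism.

2). The quotient $\pi$ is not faithfully coflat, because $x'\square_BA=0$. By (H4) and (H2), there is a $B$-colinear isomorphism $A\ot_KA\cong B\ot A$. If $A$ were flat over $K$, we would get
\[
0=(x'\square_BA)\ot_KA\cong x'\square_B(A\ot_KA)\cong x'\square_B(B\ot A)\cong A,
\]
which is absurd.

3). By Proposition \ref{prop:closure}, $W(C)$ is quasi-discrete. Its quotient $W(f)$ is not faithfully coflat, by Proposition \ref{prop:fibre}. So it does not come from a Hopf submonoid, by Theorem \ref{thm:newman}.
\end{proof}

\section{Semi-abelianness and stability}\label{sec:stability}

\subsection{Categories modelled on a structure}
Let $\Omega$ be a countable $\omega$-categorical structure and $G:=\mathrm{Aut}(\Omega)$. Thus $G$ has finitely many orbits on each $\Omega^n$. A subgroup is \emph{open} if it contains the pointwise stabilizer of a finite set. By a \emph{$G$-set} we mean one with open stabilizers and finitely many orbits. These are the sets interpretable in $\Omega$ without parameters, and all $G$-invariant relations on them are definable.

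A \emph{measure} $\mu$ in the sense of \cite{HS} assigns an element of $\Bbbk$ to each $U$-set, for all open subgroups $U$. It is additive, invariant under isomorphism and conjugation, and multiplicative in fibrations, and a point has measure $1$. It defines a rigid symmetric monoidal category $\mathsf{Perm}(G,\mu)$, with an object $[X]$ for each $G$-set $X$. Morphisms $[Y]\to[X]$ are $G$-invariant matrices $X\times Y\to\Bbbk$, composed by integrating against $\mu$, and $[X]\ot[Y]=[X\times Y]$.

Taking graphs of maps makes $X\mapsto[X]$ a functor, so $[X]$ is a comonoid. It is quasi-discrete, since its diagonal is a summand. The object $[X]$ is self-dual, and the dual algebra structure is pointwise multiplication.

\begin{definition}\label{def:modelled}
We say that $\Cc$ is \emph{modelled on} $\Omega$ if, for some measure $\mu$, it contains $\mathsf{Perm}(G,\mu)$ as a full $\Bbbk$-linear symmetric monoidal subcategory, and every object of $\Cc$ is a quotient of some $[X]$.

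We say that $\Omega$ has \emph{few types} if, for each $m$, the maximal number of orbits on $\Omega^m$ of the pointwise stabilizer of $n$ points is $2^{o(n)}$.
\end{definition}

The pre-Tannakian categories of finite length objects of $\Rep(G,\mu)$ constructed in \cite[Section 13]{HS} are modelled on $\Omega$. A structure with few types does not have the independence property, that is, it is NIP. The converse holds for structures that are homogeneous in a finite relational language, by the Sauer--Shelah lemma.

Recall that $\Omega$ is \emph{stable} if there is no formula $\phi$ admitting, for every $n$, tuples $a_1,b_1,\dots,a_n,b_n$ with $\phi(a_i,b_j)\Leftrightarrow i\leq j$. We use three known results.
\begin{itemize}
\item[(M1)] In a stable theory, every infinite indiscernible sequence remains indiscernible, with the same types, under all permutations \cite[Theorem II.2.13]{Shelah}.
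\item[(M2)] Let $\mathcal P$ be a family of subsets of a set $Y$, and let elements $y_\sigma\in Y$ be indexed by the finite binary words $\sigma$. Suppose that for each word $\beta_1\cdots\beta_n$ there is $p\in\mathcal P$ with $y_{\beta_1\cdots\beta_{i-1}}\in p\Leftrightarrow\beta_i=1$ for all $i\leq n$. Then for each $n$ there are $p_0,\dots,p_n\in\mathcal P$ and $y_1,\dots,y_n\in Y$ with $y_j\in p_i\Leftrightarrow j\leq i$ \cite[Lemma 6.7.9]{Hodges}.
\item[(M3)] An unstable $\omega$-categorical NIP structure interprets, with finitely many parameters, an infinite linear order \cite{Simon}.
\end{itemize}

From now on, $\Cc$ is modelled on $\Omega$.

\subsection{Linear orders}

\begin{proposition}\label{prop:order}
If $\Omega$ interprets an infinite linear order with parameters, then lying over fails for an algebra of the form $S=[Z]$.
\end{proposition}

\begin{proof}
There are an open subgroup $U$ and an infinite $U$-set $L$ with an invariant linear order. Passing to an infinite orbit, we may assume that $L$ is transitive. Then $L$ has no largest element, and $\mu\{z\in L\mid z\leq b\}$ does not depend on $b$. By additivity, every half-open interval $(a,b]$ has measure $0$.

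Fix $a\in L$, with stabilizer $U_a$, and let $Z$ be the $G$-set induced from the nonempty $U_a$-set $\{z\in L\mid z>a\}$. The fibres of $Z\to G/U_a$ are linearly ordered. Declaring elements of different fibres incomparable, we obtain a $G$-invariant partial order on $Z$. For $y\leq x$ in $Z$,
\[
\mu\{z\in Z\mid z\leq x\}=0,\qquad\mu\{z\in Z\mid y\leq z\leq x\}=1 .
\]
Let $\zeta$ be the endomorphism of $S:=[Z]$ with $\zeta(x,y)=1$ if $y\leq x$, and $\zeta(x,y)=0$ otherwise. The two equalities say that $\zeta u_S=0$ and $\zeta^2=\zeta$. So the image $I$ of $\zeta$ does not contain the unit $u_S$.

The matrix of $m_S(\zeta\ot\zeta)$ is $\zeta(x,y)\zeta(x,y')$. This equals $\zeta(x,\max(y,y'))$ if $y$ and $y'$ lie in the same fibre, and $0$ otherwise. Hence $m_S(\zeta\ot\zeta)$ factors through $\zeta$, and $I^2\subseteq I$. Finally, the composite of the coevaluation $\one\to S\ot S$ with $m_S(\zeta\ot\id)$ is the function $x\mapsto\zeta(x,x)=1$. So $IS=S$.
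\end{proof}

\subsection{Stable structures}
To compute with elements, for $V$ in $\Cc$ we put $\Gamma(V):=\varinjlim_U\Hom([G/U],V)$, where $U$ runs over the open subgroups. This is a left exact functor to representations of $G$, and $\Gamma([Z])$ is the space of functions $Z\to\Bbbk$ fixed by some open subgroup. There is a natural bijection
\begin{equation}\label{eq:elements}
\Hom([X],V)\cong\{G\text{-equivariant maps }X\to\Gamma(V)\},\qquad v\mapsto(v_x)_{x\in X}.
\end{equation}
Indeed, this is clear for $V=[Z]$, and by duality every $V$ is the kernel of a morphism $[Z]\to[Z']$.

If $R$ is a commutative algebra in $\Cc$, convolution makes $\Gamma(R)$ a commutative $\Bbbk$-algebra on which $G$ acts by automorphisms. For $v:[X]\to R$ and $w:[Y]\to R$, the morphism $m_R(v\ot w)$ corresponds to the family $(v_xw_y)$.

\begin{lemma}\label{lem:growth}
Suppose that $\Omega$ has few types. Let $R$ be a commutative algebra in $\Cc$ and $v:[Y]\to R$ a morphism. Then the subalgebra of $\Gamma(R)$ generated by $v_{y_1},\dots,v_{y_n}$ has dimension at most $2^{o(n)}$, uniformly in $y_1,\dots,y_n\in Y$.
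\end{lemma}

\begin{proof}
There is $d$ such that each element of $Y$ is fixed by the pointwise stabilizer of $d$ points. So the subalgebra is fixed by the pointwise stabilizer $U$ of $dn$ points. Embed the object $R$ in some $[Z]$. Then $\dim\Gamma(R)^U$ is at most the number of $U$-orbits on $Z$. Each of the finitely many $G$-orbits of $Z$ is a quotient of an orbit in some $\Omega^m$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:idempotent}
Suppose that $\Omega$ has few types. Let $I\neq0$ be a commutative, possibly non-unital algebra in $\Cc$ with $I^2=I$. Then $\Gamma(I)$ contains a nonzero idempotent.
\end{lemma}

\begin{proof}
We work in $\Gamma(R)$, where $R:=\one\oplus I$. Choose a surjection $v:[Y]\to I$. Each $v_y$ generates a finite-dimensional algebra, so it suffices to find one that is not nilpotent. Suppose that there is none. As $Y$ has finitely many orbits, there is $N$ with $v_y^N=0$ for all $y$.

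For every $n$, the morphism $[Y^n]\to I^{\ot n}\to I$ is surjective, hence nonzero. By \eqref{eq:elements}, there are $t_i:=v_{y_i}$ with $t_1\cdots t_n\neq0$. Among the finitely many $a\in\mathbb{N}^n$ with $t^a\neq0$, take the largest in the graded lexicographic order. Its entries are smaller than $N$ and have sum at least $n$. So at least $n/N$ of them are nonzero, and there are at least $2^{n/N}$ vectors $b$ with $0\leq b_i\leq a_i$ for all $i$.

The corresponding monomials $t^b$ are linearly independent. Indeed, given a nontrivial relation, let $b$ be the smallest exponent occurring in it, and multiply by $t^{a-b}$. All other terms vanish by the maximality of $a$, leaving $t^a=0$. This contradicts the choice of $a$. The resulting lower bound $2^{n/N}$ contradicts Lemma \ref{lem:growth}.
\end{proof}

This idempotent depends on parameters. Stability allows us to remove them.

\begin{proposition}\label{prop:stable}
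If $\Omega$ is stable and has few types, then $\Cc$ has the Nakayama property.
\end{proposition}

\begin{proof}
Let $I\neq0$ be as in Definition \ref{def:nakayama}, and put $R:=\one\oplus I$. It suffices to find a nonzero idempotent $e:\one\to I$. For then $I=eI\oplus(1-e)I$, and the second factor has a unit by induction on the length.

By Lemma \ref{lem:idempotent} there is a nonzero idempotent $f\in\Gamma(I)$. Its orbit $Y:=Gf$ is a $G$-set. Let $\mathbb B$ be the Boolean algebra of idempotents of $\Gamma(R)$ generated by $Y$. We claim that $\mathbb B$ has an atom below $f$.

Suppose not. Then every nonzero $b\leq f$ in $\mathbb B$ is split by a generator: there is $y\in Y$ with $by\neq0$ and $b(1-y)\neq0$. Splitting repeatedly, starting from $f$, we obtain elements $y_\sigma$ as in (M2), where $\mathcal P$ consists of the traces on $Y$ of the ultrafilters of $\mathbb B$. Hence for every $n$ there are $y_1,\dots,y_n\in Y$ such that
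\begin{equation}\label{eq:ladder}
y_1\cdots y_i\,(1-y_{i+1})\cdots(1-y_n)\neq0\qquad\text{for all }0\leq i\leq n .
\end{equation}
Condition \eqref{eq:ladder} is $G$-invariant, hence definable, and it passes to subsequences. By Ramsey's theorem and compactness, some elementary extension of $\Omega$ contains an infinite indiscernible sequence in $Y$ all of whose finite subsequences satisfy it. By (M1), so do all their permutations. Returning to $\Omega$, for every $n$ we find $y_1,\dots,y_n\in Y$ which satisfy \eqref{eq:ladder} in every order. The $2^n$ products
\[
\prod_{j\in E}y_j\prod_{j\notin E}(1-y_j),\qquad E\subseteq\{1,\dots,n\},
\]
are then nonzero orthogonal idempotents. This contradicts Lemma \ref{lem:growth} and proves the claim.

Let $a\leq f$ be an atom. Then $a=af\in\Gamma(I)$. The orbit $X:=Ga$ consists of atoms of $\mathbb B$, so $xx'=\delta_{x,x'}x$ for $x,x'\in X$. By \eqref{eq:elements}, the inclusion $X\subseteq\Gamma(I)$ corresponds to a nonzero morphism $\varphi:[X]\to I$, and these relations say that $m_I(\varphi\ot\varphi)=\varphi\,m_{[X]}$. Thus $e:=\varphi u_{[X]}$ is an idempotent which acts as the identity on the image of $\varphi$. In particular $e\neq0$.
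\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a countable $\omega$-categorical structure with few types. Let $\Cc$ be a pre-Tannakian category modelled on $\Omega$, over any field, and $\Mm=\mathrm{Ind}(\Cc)$. The following conditions are equivalent:
\begin{itemize}
\item[1)] $\Omega$ is stable;
\item[2)] $\Cc$ has the Nakayama property;
\item[3)] $\Hopf$ is semi-abelian;
\item[4)] $\Hopf$ is regular;
\item[5)] $\Mm$ satisfies the faithful flatness condition;
\item[6)] $\Mm$ satisfies the faithful coflatness condition;
\item[7)] for every $A$ in $\Hopf$, the assignment $K\mapsto A\qq K$ is a bijection between the Hopf submonoids and the quotients of $A$;
\item[8)] $\Omega$ does not interpret an infinite linear order, even with parameters.
\end{itemize}
\end{theorem}

\begin{proof}
The implication $1)\Rightarrow2)$ is Proposition \ref{prop:stable}. By Corollary \ref{cor:nakayama}, 2) implies each of 3)--7). If 8) fails, then by Proposition \ref{prop:order} lying over fails for an algebra $[Z]$, whose dual comonoid is quasi-discrete. So each of 3)--7) fails, by Theorem \ref{thm:obstruction}. Finally, $8)\Rightarrow1)$ is (M3), since $\Omega$ is NIP.
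\end{proof}

In particular, the validity of 2)--7) depends neither on the field nor on the measure. The dense linear order and the dense cyclic order have few types and are unstable, so we obtain:

\begin{corollary}
Let $\Cc$ be the Delannoy category, which is semisimple, or its circular analogue \cite{HS,HSS}. Then $\Hopf$ is not regular, hence not semi-abelian, whereas its full subcategory $\Hqd$ is semi-abelian.
\end{corollary}

Proposition \ref{prop:order} and Theorem \ref{thm:obstruction} do not use the bound on types, so a linear order is an obstruction for every $\Omega$. On the other hand, Remark \ref{rmk:interpolation} gives a positive answer for a category attached to a vector space over $\mathbb{F}_q$, which has exponentially many types. For NIP structures, stability is equivalent to the absence of a definable partial order with infinite chains \cite{Shelah}. This suggests a possible general statement.

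\medskip

\noindent\textit{Question}: Let $\Cc$ be modelled on an arbitrary $\omega$-categorical structure $\Omega$. Is $\Hopf$ semi-abelian exactly when $\Omega$ has no definable partial order with infinite chains?

\end{document}
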